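\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{geometry}
\usepackage{hyperref}
\usepackage{slashed}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{theoremlet}{Theorem}
\renewcommand{\thetheoremlet}{\Alph{theoremlet}}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\inddiff}{ind-diff}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}

\newcommand{\KO}{\mathbf{KO}}
\newcommand{\KU}{\mathbf{K}}
\newcommand{\Met}{\mathcal{R}}
\newcommand{\Rinv}{\mathcal{R}_{\mathrm{inv}}}
\newcommand{\Dirac}{\slashed{D}}
\newcommand{\delbar}{\bar{\partial}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\esc}[1]{\langle{#1}\rangle}

\title[Surjectivity of the index difference on surfaces]{Surjectivity of the index difference \\ on surfaces of genus at least $3$}
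\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
For a closed surface of genus $\gamma$ with a bounding spin structure, Lockman proved that the index difference from the fundamental group of the space of Dirac-invertible metrics to $\KO^{-4}(*)$ is non-trivial when $\gamma \geq 3$ and surjective when $\gamma \geq 5$. We give a short proof which yields surjectivity for all $\gamma \geq 3$: an explicit small circle of metrics around a hyperelliptic curve maps to a generator. For products of two surfaces of genus at least $3$, the same method shows that the index difference is non-trivial on the third homotopy group.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Consider a closed connected spin manifold $M$ of dimension $n$. We write $\Met(M)$ for its space of Riemannian metrics, with the $C^\infty$ topology, and $\Rinv(M)$ for the subspace on which the Dirac operator is invertible. A construction of Hitchin \cite[Section~4.4]{Hitchin} (see also \cite{Ebert}) gives the index difference
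\begin{align*}
    \inddiff : \pi_{\ell}(\Rinv(M), g_0) \to \KO^{-(n+\ell+1)}(*).
\end{align*}
Hitchin used it to find metrics with harmonic spinors, and B\"ar \cite{Bar} found such metrics for $n \equiv 3 \bmod 4$ by following eigenvalues across zero. For $n \geq 6$, Crowley, Schick, and Steimle \cite{CSS} showed that the index difference is split surjective whenever its target is $\mathbb{Z}/2\mathbb{Z}$. In low dimensions there are the following two results, from \cite{Ammann-Dahl} and \cite{Lockman}.

\begin{theorem}[Ammann, Dahl, 2025]\label{AD}
    For $n = 2$ and $n = 4$, any two metrics in $\Rinv(M)$ can be joined by a path in $\Rinv(M)$.
\end{theorem}

\begin{theorem}[Lockman, 2026]\label{Lockman-theorem}
    On a closed surface $\Sigma_\gamma$ of genus $\gamma$ with a bounding spin structure, and for any base point $g_0$, the map $\inddiff : \pi_1(\Rinv(\Sigma_\gamma), g_0) \to \KO^{-4}(*)$ is non-trivial if $\gamma \geq 3$ and surjective if $\gamma \geq 5$.
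\end{theorem}

Lockman applies the family index theorem to a spin surface bundle over a surface, using Theorem \ref{AD} over the $1$-skeleton of the base. Non-triviality comes from Meyer's bundles of non-zero signature. Surjectivity comes from bundles of signature $16$, whose existence is deduced from work of Randal-Williams and Sierra on the stable cohomology and the homological stability of spin mapping class groups.

The purpose of this article is to replace these global arguments by a first-order computation at a single metric. The computation also settles surjectivity in genus $3$ and~$4$.

\begin{theoremlet}\label{main}
    Suppose that $\gamma \geq 3$ and that $\Sigma_\gamma$ carries a bounding spin structure. Then the homomorphism
    \begin{align*}
        \inddiff : \pi_1(\Rinv(\Sigma_\gamma), g_0) \to \KO^{-4}(*) \cong \mathbb{Z}
    \end{align*}
    is surjective for each $g_0 \in \Rinv(\Sigma_\gamma)$.
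\end{theoremlet}

The proof uses Serre duality, the analytic Fredholm theorem, and the classical facts listed in Section \ref{preliminaries}. It needs no surface bundles, no homology of mapping class groups, and neither the family index theorem nor Theorem \ref{AD}.

\begin{remark}
    The ingredients have earlier sources. Harmonic spinors on hyperelliptic curves were determined by B\"ar and Schmutz \cite{Bar-Schmutz}, following Hitchin \cite{Hitchin}, and Lemma \ref{hyperelliptic} is an easy case of their result. The operator in Lemma \ref{Beltrami} is standard in conformal field theory. That Wronskians govern the deformations of sections of a theta characteristic is known in algebraic geometry, see Nagaraj \cite{Nagaraj}. Lemma \ref{Wronskian} is an instance of this, and it is also close to the two-parameter perturbations of Ammann and Dahl \cite[Theorem~1.4]{Ammann-Dahl}. We prove these three lemmas in full. What we add is the observation that they produce a generator of $\KO^{-4}(*)$.
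\end{remark}

\begin{remark}
    For $\gamma \leq 2$, a bounding spin structure has no harmonic spinors for any metric \cite[Proposition~2.3]{Hitchin}, so $\Rinv(\Sigma_\gamma)$ is contractible. The image of the index difference on $\pi_1$ is thus determined in every genus. Our proof starts from one explicit metric with harmonic spinors, whereas Lockman obtains the existence of such a metric as a consequence.
\end{remark}

The method has a further application, which is not needed for Theorem \ref{main}.

\begin{theoremlet}\label{products}
    Suppose that $\gamma^1, \gamma^2 \geq 3$, and give $M = \Sigma_{\gamma^1} \times \Sigma_{\gamma^2}$ an arbitrary spin structure. Then $\Rinv(M) \neq \emptyset$, and $\inddiff : \pi_3(\Rinv(M), g_0) \to \KO^{-8}(*)$ is non-trivial for each $g_0 \in \Rinv(M)$.
\end{theoremlet}

\begin{remark}
    In \cite{Lockman} it is shown that one of the first three homotopy groups of this space is non-trivial. The conclusion of Theorem \ref{products} is obtained there under the conjecture that the space is $2$-connected.
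\end{remark}

\section{Preliminaries and notation}\label{preliminaries}

Surfaces are closed, connected, and oriented. First-order elliptic operators are regarded as Fredholm operators from the Sobolev space $W^{1,2}$ to $L^2$.

\subsection{The index difference \& its complexification}

For a family of metrics
\[
    g : (D^{\ell+1}, S^\ell) \to (\Met(M), \Rinv(M)),
\]
the $C\ell_n$-linear Dirac operators have an index in $\KO^{-n}(D^{\ell+1}, S^\ell) = \KO^{-(n+\ell+1)}(*)$, and this is $\inddiff(g)$ by definition. As $\Met(M)$ is convex, it depends only on the free homotopy class of $g|_{S^\ell}$ in $\Rinv(M)$. It defines a homomorphism on $\pi_\ell$ for $\ell \geq 1$.

Let $n$ be even, so that $C\ell_n \otimes \CC = V \otimes V^*$ with $V$ the complex spinor module. The complexified $C\ell_n$-linear Dirac operator is then $\Dirac \otimes 1$ on $S \otimes V^*$, where $\Dirac$ is the usual Dirac operator on the complex spinor bundle $S = S^+ \oplus S^-$. Cancelling the factor $V^*$, which carries the right Clifford action, is the periodicity isomorphism $\KU^{-n} \cong \KU^0$ of complex K-theory. Hence complexification $c : \KO \to \KU$ satisfies
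\begin{align}\label{complexification}
    c(\inddiff(g)) = \pm \ind(\Dirac^+_g) \in \KU^0(D^{\ell+1}, S^\ell),
\end{align}
where $\Dirac^+_g$ maps sections of $S^+$ to sections of $S^-$, and the sign depends only on conventions. We use two facts from Bott periodicity, see \cite{ABS} and \cite[Section~I.9]{LM}.
\begin{enumerate}
    \item[(K1)] The index $\beta$ of the family $t : \CC \to \CC$, $t \in D^2 \subset \CC$, generates $\KU^0(D^2, S^1) \cong \mathbb{Z}$. The external product $\beta \times \beta$ generates $\KU^0(D^4, S^3) \cong \mathbb{Z}$.
    \item[(K2)] The map $c : \KO^{-4}(*) \to \KU^{-4}(*)$ of infinite cyclic groups sends a generator to twice a generator.
\end{enumerate}
Indices will be computed by the usual reduction to the kernel.

\begin{lemma}\label{reduction}
    Let $T_x : E \to F$ be a $C^1$ family of Fredholm operators between complex Hilbert spaces, defined for $x$ near $0 \in \mathbb{R}^m$. Let $a(x) : \ker T_0 \to \coker T_0$ be induced by the derivative of $T$ at $0$ in the direction $x$, and suppose that $a(x)$ is invertible for $x \neq 0$. Then, on any sufficiently small disk around $0$, the operators $T_x$ with $x \neq 0$ are invertible, and $\ind(T) = \ind(a) \in \KU^0(D^m, S^{m-1})$.
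\end{lemma}
\begin{proof}
    Split $E = \ker T_0 \oplus (\ker T_0)^\perp$ and $F = (\im T_0)^\perp \oplus \im T_0$, so that $T_0 = 0 \oplus P$ with $P$ invertible. Uniformly in $s \in [0,1]$, we have
    \begin{align*}
        (1-s)T_x + s\,(a(x) \oplus P) =
        \begin{pmatrix} a(x) + o(|x|) & O(|x|) \\ O(|x|) & P + O(|x|) \end{pmatrix}.
    \end{align*}
    For small $x \neq 0$ the lower right entry is invertible. So is its Schur complement $a(x) + o(|x|)$, because $\|a(x)^{-1}\| = O(|x|^{-1})$ by homogeneity. This is therefore a homotopy from $T$ to $a \oplus P$ through Fredholm families that are invertible away from $0$.
\end{proof}

\subsection{The Dirac operator of a surface}

Let $\Sigma$ be a Riemann surface with canonical bundle $K$. The following facts are classical, see \cite{Atiyah}, \cite[Section~2.1]{Hitchin}, and \cite{Johnson}.
\begin{enumerate}
    \item[(S1)] Spin structures correspond to holomorphic line bundles $L$ with $L^2 \cong K$. For a conformal metric, $S^+ = L$, $S^- = \bar{K} \otimes L$, and $\Dirac^+$ is the Dolbeault operator $\delbar$ of $L$, up to a constant factor which we absorb in the identification of $S^-$.
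    \item[(S2)] The spin structure is bounding if and only if $\dim H^0(L)$ is even.
    \item[(S3)] Orientation-preserving diffeomorphisms act transitively on the isomorphism classes of bounding spin structures, and also on those of non-bounding ones.
\end{enumerate}

Fix $L$ and a conformal metric, written $\rho\,|dz|^2$ in a local holomorphic coordinate $z$. Every metric on $\Sigma$ is conformal to
\begin{align*}
    g_\mu = \rho\,|dz + \mu\, d\bar{z}|^2
\end{align*}
for a unique Beltrami differential $\mu\, d\bar{z}/dz \in \Gamma(\bar{K} \otimes K^{-1})$ with $|\mu| < 1$. In this parametrization the Dirac operator is a complex affine function of $\mu$.

\begin{lemma}\label{Beltrami}
    Let $g$ be conformal to $g_\mu$. There are isomorphisms $S^+_g \cong L$ and $S_g^- \cong \bar{K} \otimes L$, depending smoothly on $g$, which turn $\Dirac_g^+$ into the operator
    \begin{align}\label{dbar-mu}
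        \delbar_\mu\big(f \sqrt{dz}\big) = \big(f_{\bar{z}} - \mu f_z - \tfrac{1}{2}\mu_z f\big)\, d\bar{z} \otimes \sqrt{dz}.
    \end{align}
    Moreover, $\int_\Sigma s\, \delbar_\mu s = 0$ for all $s \in \Gamma(L)$.
\end{lemma}
\begin{proof}
    Let $K_g$ be the bundle of $(1,0)$-forms of $g$ and let $L_g$ be its square root given by the spin structure. The rule $dz \mapsto dz + \mu\, d\bar{z}$ defines an isomorphism $\iota : K \to K_g$. Since $\Met(\Sigma)$ is convex, $\iota$ has a unique square root $L \to L_g$ which is continuous in $g$ and is the identity at $\rho\,|dz|^2$. Together with the wedge product, it identifies $\bar{K}_g \otimes L_g = \Lambda^2_{\CC} \otimes L_g^{-1}$ with $\Lambda^2_{\CC} \otimes L^{-1} = \bar{K} \otimes L$. Let $\delbar_\mu$ denote the Dolbeault operator of $L_g$ under these identifications. On $K_g$ the Dolbeault operator is the exterior derivative, so for $s = f\sqrt{dz}$ the Leibniz rule gives
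    \begin{align*}
        2s\,\delbar_\mu s = d\big(\iota(s^2)\big) = d\big(f^2(dz + \mu\, d\bar{z})\big) = 2f\big(f_{\bar{z}} - \mu f_z - \tfrac{1}{2}\mu_z f\big)\, d\bar{z} \wedge dz.
    \end{align*}
    This proves \eqref{dbar-mu}, and the last claim follows from Stokes' theorem.
\end{proof}

\section{Riemann surfaces with two holomorphic spinors}

We now construct the center of our disk of metrics, and then its direction. Theorem \ref{main} needs only the bounding case of the first lemma.

\begin{lemma}\label{hyperelliptic}
    Let $\Sigma_\gamma$ be a spin surface with $\gamma \geq 3$. Put $k = 2$ if the spin structure is bounding and $k = 1$ otherwise. Then $\Sigma_\gamma$ has a complex structure with $\dim H^0(L) = k$.
\end{lemma}
\begin{proof}
    By (S2) and (S3), it suffices to find one curve of genus $\gamma$ with one square root $L$ of $K$ such that $\dim H^0(L) = k$. Take the hyperelliptic curve $y^2 = x^{2\gamma+2} - 1$. Let $p_1, \dots, p_{2\gamma+2}$ be the zeros of $y$ and let $F$ be the polar divisor of $x$. Then $2p_i \sim F$, and $dx/y$ has divisor $(\gamma-1)F$. Since $\gamma + 1 - 2k \geq 0$, we may put
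    \begin{align*}
        E = (k-1)F + p_1 + \dots + p_{\gamma+1-2k}.
    \end{align*}
    We have $2E \sim (\gamma-1)F$, so $L = \mathcal{O}(E)$ is a square root of $K$.

    The involution $y \mapsto -y$ splits the space $H^0(L)$ of meromorphic functions with poles bounded by $E$ into even and odd parts. An odd element vanishes at the $\gamma + 1 + 2k$ points $p_i$ outside $E$ and has at most $\gamma - 1$ poles, so it is zero. An even element is a rational function of $x$. Its order at each $p_i$ is even, so it has no pole there. Hence $H^0(L)$ consists of the polynomials in $x$ of degree less than $k$.
\end{proof}

\begin{lemma}\label{Wronskian}
    If $\dim H^0(L) = 2$, then there is a Beltrami differential $\mu$ with $|\mu| < 1$ such that $\delbar_\mu - \delbar_0$ induces an isomorphism $A : \ker \delbar_0 \to \coker \delbar_0$.
\end{lemma}
\begin{proof}
    Serre duality identifies $\coker \delbar_0$ with $H^0(L)^*$, and $A$ with the bilinear form $\omega(u,v) = \int_\Sigma u\, \delbar_\mu v$ on $H^0(L)$. This form is alternating by Lemma \ref{Beltrami}. Since $H^0(L)$ has dimension $2$, we only have to make $\omega$ non-zero.

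    Let $u = f\sqrt{dz}$ and $v = h\sqrt{dz}$ be a basis of $H^0(L)$. Their Wronskian
    \begin{align*}
        W dz^2 = (f h_z - h f_z)\, dz^2 = u^2\, d(v/u)
    \end{align*}
    is a holomorphic quadratic differential, and it is non-zero because $v/u$ is not constant. Thus $\mu = \delta\, \overline{W}/\rho$ is a Beltrami differential, with $|\mu| < 1$ for small $\delta > 0$. By \eqref{dbar-mu},
    \[
        2\omega(u,v) = \int_\Sigma \big(u\, \delbar_\mu v - v\, \delbar_\mu u\big) = -\delta \int_\Sigma \frac{|W|^2}{\rho}\, d\bar{z} \wedge dz \neq 0. \qedhere
    \]
\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{products}}

In outline, the proof of Theorem \ref{main} is as follows. Over the disk of metrics $g_{t\mu}$, the Dirac operator reduces to multiplication by $t$ on $\CC^2$. Its complex index is therefore twice a generator, which means that its real index is a generator. It then remains to move the base point.

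\begin{proof}[Proof of Theorem \ref{main}]
    Choose a complex structure with $\dim H^0(L) = 2$ by Lemma \ref{hyperelliptic}, and choose $\mu$ by Lemma \ref{Wronskian}. Consider the metrics $g(t) = g_{t\mu}$ for $t$ in a small disk around $0 \in \CC$. By Lemma \ref{Beltrami},
    \begin{align*}
        \Dirac^+_{g(t)} = \delbar_0 + t\,(\delbar_\mu - \delbar_0).
    \end{align*}
    Lemma \ref{reduction} applies with $a(t) = tA$, where $A$ is an isomorphism of two-dimensional vector spaces. Hence $g(t) \in \Rinv(\Sigma_\gamma)$ for $t \neq 0$, and \eqref{complexification} gives
    \begin{align*}
        c(\inddiff(g)) = \pm \ind(tA) = \pm 2\beta.
    \end{align*}
    By (K1) and (K2), the boundary circle of the disk is a loop in $\Rinv(\Sigma_\gamma)$ whose index difference generates $\KO^{-4}(*)$.

    To move this loop to the base point $g_0$, we check that $\Rinv(\Sigma_\gamma)$ is path-connected. Conformal classes are convex, and by Lemma \ref{Beltrami} invertibility depends only on the conformal class. So it is enough to join two metrics $g_{\nu_0}, g_{\nu_1} \in \Rinv(\Sigma_\gamma)$, where $\nu_0$ and $\nu_1$ are Beltrami differentials. Put $\nu_t = (1-t)\nu_0 + t\nu_1$. The set $\Omega = \{t \in \CC : \sup |\nu_t| < 1\}$ is open and convex, and $\delbar_{\nu_t}$ is a holomorphic family of Fredholm operators on $\Omega$ which is invertible at $0$ and at $1$. The analytic Fredholm theorem \cite[Appendix~D]{Zworski} says that such a family is invertible outside a closed discrete subset of $\Omega$. A path from $0$ to $1$ in $\Omega$ avoiding this subset gives the required path of metrics.
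\end{proof}

For products we apply Lemma \ref{reduction} with four real parameters. When both factors are bounding, these come from the two disks just constructed. A non-bounding factor requires variations of the metric which mix the factors.

\begin{proof}[Proof of Theorem \ref{products}]
    By the K\"unneth formula for $H^1(M; \mathbb{Z}/2\mathbb{Z})$, the spin structure is a product. Give each factor a complex structure as in Lemma \ref{hyperelliptic} and a conformal metric. For an operator $Q$ on spinors, let $[Q]$ be its restriction to $\ker \Dirac$ followed by the orthogonal projection to $\ker \Dirac$. If $\Dirac'$ is the derivative of $\Dirac$ along a variation of the metric, then $[\Dirac']$ is odd and self-adjoint, and it does not depend on how the spinor bundles are identified.

    \emph{Step 1: Operators on one factor.} Let $H = H^+ \oplus H^-$ be the kernel of $\Dirac$, with grading operator $\epsilon$, so that $\dim H^\pm = k$. The quaternionic structure $j$ of $S$ is an antilinear parallel isometry which commutes with $\Dirac$ and exchanges $S^+$ and $S^-$.

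    We first define odd self-adjoint operators $b(t)$ on $H$, for $t \in \CC$, whose component $H^+ \to H^-$ is $t$ times a fixed isomorphism. For $k = 2$, let $b(t) = [\Dirac']$ for the variation $\frac{d}{ds}\big|_{s=0}\, g_{st\mu}$, with $\mu$ from Lemma \ref{Wronskian}. For $k = 1$, let $u$ span $H^+$. Clifford multiplication identifies $T\Sigma$ with $\mathrm{Hom}_{\CC}(S^+, S^-)$ as a real bundle, so there is a vector field $Y_t$ with $iY_t \cdot \psi = t\esc{\psi, u}\, ju$ for $\psi \in S^+$. Put $b(t) = i[Y_t \cdot]$, so that $\esc{b(t)u, ju}_{L^2} = t\int_\Sigma |u|^4$.

    Next, let $f$ be a real function and put $X = J \grad f$, where $J$ is the complex structure. Then $\dv X = 0$. We also have $[X \cdot] = 0$, since on each of $S^+$ and $S^-$ the operator $X \cdot$ is a constant multiple of $(\grad f) \cdot = \Dirac f - f \Dirac$. Put $N = -i[\nabla_X]$, which anticommutes with $j$. For holomorphic $u, v$ we have $\esc{\nabla_X u, v} = \frac{1}{2}(X + i \grad f)\esc{u,v}$, and therefore
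    \begin{align*}
        \esc{Nu, v}_{L^2} = \int_\Sigma \varphi\, \esc{u,v}, \qquad \varphi = -\tfrac{1}{2} \dv \grad f.
    \end{align*}
    Here $\varphi$ may be any smooth real function of mean zero, and we choose it as follows.

    If $k = 1$, then $|u|^2$ is not constant, as $\deg L > 0$. For a suitable multiple $\varphi$ of $|u|^2$ minus its mean, we get $Nu = u$, and hence $N = \epsilon$.

    If $k = 2$, let $u, v$ be an orthonormal basis of $H^+$. The functions $|u|^2$, $|v|^2$, $\mathrm{Re}\esc{u,v}$, $\mathrm{Im}\esc{u,v}$ are linearly independent, since $v/u$ has open image. Take $\varphi \neq 0$ in their real span, orthogonal to $1$ and to $|u|^2 + |v|^2$. Then $N|_{H^+}$ is self-adjoint, traceless, and non-zero. After rescaling $\varphi$, there is an orthonormal basis $u_\pm$ of $H^+$ with $Nu_\pm = \pm u_\pm$. Up to a constant, $ju_\pm$ is the Serre dual basis of $H^-$. As $\omega$ is alternating, $b(t)u_\pm$ is a multiple of $ju_\mp$. Thus $b(t)$ preserves the $\pm 1$-eigenspaces $\mathrm{span}(u_\pm, ju_\mp)$ of $N$.

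    \emph{Step 2: The family on the product.} We use subscripts for the two factors. On $M$ we have $\Dirac = \Dirac_1 \otimes 1 + \epsilon_1 \otimes \Dirac_2$, with kernel $H_1 \otimes H_2$. By Bourguignon and Gauduchon \cite{BG}, the derivative of $\Dirac$ along a symmetric tensor $h$ is, in an orthonormal frame $(e_p)$,
    \begin{align*}
        \Dirac' = -\tfrac{1}{2} \sum_{p,q} h(e_p, e_q)\, e_p \cdot \nabla_{e_q} + \tfrac{1}{4}\,(d \tr h - \dv h) \cdot{}.
    \end{align*}
    If $k_2 = 1$, take $X$ on the first factor, $Y_w$ on the second, and $h = -2(X^\flat \otimes Y_w^\flat + Y_w^\flat \otimes X^\flat)$. Then $\tr h = 0$ and $\dv h = -2(\dv Y_w) X^\flat$. Since $[X \cdot] = 0$, only the term $Y_w \cdot \nabla_X$ contributes to $[\Dirac']$, and $[\Dirac'] = \epsilon_1 N_1 \otimes b_2(w)$. If $k_1 = 1$, exchanging the roles of the factors gives a variation with $[\Dirac'] = b_1(t) \otimes N_2$. On a factor with $k = 2$ we use the variation defining $b$ instead. We may assume $k_1 \geq k_2$. Adding the two variations, we obtain a family of metrics, parametrized by $(t,w)$ near $0 \in \CC^2$, with
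    \begin{align*}
        [\Dirac'] =
        \begin{cases}
            b_1(t) \otimes 1 + \epsilon_1 \otimes b_2(w) & \text{if } (k_1, k_2) = (2,2), \\
            b_1(t) \otimes 1 + \epsilon_1 N_1 \otimes b_2(w) & \text{if } (k_1, k_2) = (2,1), \\
            b_1(t) \otimes \epsilon_2 + 1 \otimes b_2(w) & \text{if } (k_1, k_2) = (1,1).
        \end{cases}
    \end{align*}
    In each line the two summands are self-adjoint and anticommute, so $[\Dirac']$ is invertible for $(t,w) \neq 0$. The first and third lines are the two standard formulas for the external product of the families $b_1$ and $b_2$. The second line differs from the first formula by the rotation $w \mapsto -w$ on the direct summand where $N_1 = -1$, which does not change the index. Hence the index is $k_1 k_2\, \beta \times \beta \neq 0$ in all cases.

    By Lemma \ref{reduction} and \eqref{complexification}, a small $3$-sphere in this family lies in $\Rinv(M)$ and has non-zero index difference. Theorem \ref{AD} allows us to move it to any base point.
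\end{proof}

\begin{thebibliography}{99}

\bibitem{Ammann-Dahl}
B.~Ammann and M.~Dahl.
The space of Dirac-minimal metrics is connected in dimensions 2 and 4.
\emph{SIGMA}, 21:Paper 102, 2025. arXiv:2508.01420.

\bibitem{Atiyah}
M.~F. Atiyah.
Riemann surfaces and spin structures.
\emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 4:47--62, 1971.

\bibitem{ABS}
M.~F. Atiyah, R.~Bott, and A.~Shapiro.
Clifford modules.
\emph{Topology}, 3(suppl.~1):3--38, 1964.

\bibitem{Bar}
C.~B\"ar.
Metrics with harmonic spinors.
\emph{Geom. Funct. Anal.}, 6:899--942, 1996.

\bibitem{Bar-Schmutz}
C.~B\"ar and P.~Schmutz.
Harmonic spinors on Riemann surfaces.
\emph{Ann. Global Anal. Geom.}, 10:263--273, 1992.

\bibitem{BG}
J.-P. Bourguignon and P.~Gauduchon.
Spineurs, op\'erateurs de Dirac et variations de m\'etriques.
\emph{Comm. Math. Phys.}, 144:581--599, 1992.

\bibitem{CSS}
D.~Crowley, T.~Schick, and W.~Steimle.
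The Gromoll filtration, Toda brackets and positive scalar curvature.
\emph{J. Topol.}, 11:1077--1111, 2018.

\bibitem{Ebert}
J.~Ebert.
The two definitions of the index difference.
\emph{Trans. Amer. Math. Soc.}, 369:7469--7507, 2017.

\bibitem{Hitchin}
N.~Hitchin.
Harmonic spinors.
\emph{Adv. Math.}, 14:1--55, 1974.

\bibitem{Johnson}
D.~Johnson.
Spin structures and quadratic forms on surfaces.
\emph{J. London Math. Soc. (2)}, 22:365--373, 1980.

\bibitem{LM}
H.~B. Lawson and M.-L. Michelsohn.
\emph{Spin Geometry}.
Princeton University Press, 1989.

\bibitem{Lockman}
S.~Lockman.
A non-trivial index difference on surfaces of genus at least $3$.
arXiv:2606.12283, 2026.

\bibitem{Nagaraj}
D.~S. Nagaraj.
On the moduli of curves with theta-characteristics.
\emph{Compositio Math.}, 75(3):287--297, 1990.

\bibitem{Zworski}
M.~Zworski.
\emph{Semiclassical Analysis}.
Graduate Studies in Mathematics 138, American Mathematical Society, 2012.

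\end{thebibliography}

\end{document}
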